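\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{df}{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\mathcal G}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\title{Which classes in the K-theory of number fields\\ come from locally symmetric spaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $d\ge5$ we determine the subspace of $K_d(\Qb)\otimes\Q$ spanned by the fundamental classes of arithmetic locally symmetric spaces. Only real hyperbolic space and $SL_3(\R)/SO_3$ contribute: over any other closed locally symmetric space of noncompact type, every flat bundle has class zero. We then show that non-arithmetic lattices give more, by exhibiting a hyperbolic $5$-manifold of finite volume whose class lies outside the span of all arithmetic classes and their Galois conjugates. Its class belongs to the quartic characters of conductor $16$.
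\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented $d$-manifold and let $\rho:\pi_1M\to GL_N(\Qb)$ be the monodromy of a flat bundle. The primitive component of $\rho_*[M]$ is an element
$$\gamma(M,\rho)\in K_d(\Qb)_\Q:=K_d(\Qb)\otimes\Q .$$
A locally symmetric space $M=\Gamma\backslash G/K$ carries distinguished flat bundles, given by the representations of $G$. We call the resulting elements the \emph{geometric classes} of $M$. They can also be defined for cusped hyperbolic manifolds.

For hyperbolic $3$-manifolds one obtains the Bloch invariant of Neumann and Yang \cite{NY}, and Neumann \cite{Ne} has asked whether these invariants span $K_3(\Qb)_\Q$. In higher odd dimensions, Goncharov \cite{Go} proved that the half-spinor class of a hyperbolic manifold has regulator proportional to its volume. Kuessner \cite{Ku} extended the construction to other symmetric spaces. He asked which spaces and which flat bundles give nonzero classes, and how much of the K-theory of number fields arises in this way.

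Our first result says that almost all symmetric spaces give nothing, whatever the flat bundle.

\medskip\noindent
{\bf Theorem A.} {\em Let $X$ be a symmetric space of noncompact type which is neither an odd-dimensional real hyperbolic space nor $SL_3(\R)/SO_3$. Then $\gamma(M,\rho)=0$ for every closed oriented $M=\Gamma\backslash X$ and every representation $\rho:\Gamma\to GL_N(\Qb)$.}

\medskip
This corrects the classification in \cite[Section 3.3]{Ku}, which contains several infinite families of higher rank. The source of the discrepancy is explained in Section 3.1.

Next we determine all classes that come from arithmetic lattices. Write $d=2n-1$ and $\varepsilon=(-1)^{n-1}$. Let $k\subset\R$ be a totally real number field. A character $\chi:\mathrm{Gal}(\Qb/k)\to\{\pm1\}$ is called \emph{special} if it takes the value $\varepsilon$ on complex conjugation at the given place of $k$, and the value $-\varepsilon$ at all other places. Its eigenspace $L(k,\chi)\subset K_d(\Qb)_\Q$ is then a line.

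\medskip\noindent
{\bf Theorem B.} {\em Let $d\ge5$ be odd, and let $A_d$ be the span of the geometric classes of all $d$-dimensional arithmetic locally symmetric spaces of noncompact type which are closed or real hyperbolic. If $d\ne7$, then
$$A_d=\bigoplus_{(k,\chi)\ \mathrm{special}}L(k,\chi).$$
For $d=7$ there are further direct summands of dimension two, which come from triality and are listed in Definition \ref{special}.}

\medskip
Thus $A_d$ is a small part of K-theory. For an odd prime $p$, for example, it meets the $\frac{p-1}2$-dimensional space $K_d(\Q(\zeta_p))_\Q$ in a subspace of dimension at most two.

By Theorem A and Margulis' arithmeticity theorem, any further geometric class has to come from a non-arithmetic real hyperbolic manifold. In dimension three, Dehn filling supplies many of these. In higher dimensions the standard source is the gluing construction of Gromov and Piatetski-Shapiro \cite{GPS}, and it gives nothing new. Indeed Emery and Mila \cite{EM}, extending \cite{Em}, introduced a class of \emph{pseudo-arithmetic} lattices. It contains all gluings of arithmetic pieces and all the Coxeter groups they tested, and for those of first type they showed that the fundamental class is a rational combination of arithmetic ones. They asked whether every hyperbolic lattice in dimension at least four is pseudo-arithmetic. Kolpakov \cite{Ko} has recently found counterexamples in dimension four, where however rational K-theory vanishes. We know of no earlier example with a geometric class outside $A_d$ for $d\ge5$. Our main result provides one.

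\medskip\noindent
{\bf Theorem C.} {\em There is a hyperbolic $5$-manifold $M$ of finite volume with the following properties.

a) Its half-spinor class $\gamma(M)$ is not a rational combination of Galois conjugates of elements of $A_5$. In particular $M$ is not pseudo-arithmetic.

b) The class $\gamma(M)$, one of its Galois conjugates and the classes of two arithmetic hyperbolic manifolds form a basis of $K_5(\Q(\zeta_{16}))_\Q$.

c) There are $a,b\in\Q$ such that
$$\vol(M)=a\sum_{m\ge1\ \mathrm{odd}}\frac{\cos(m\pi/8)}{m^3}+b\sum_{m\ge1\ \mathrm{odd}}\frac{\cos(3m\pi/8)}{m^3}.$$}

The manifold covers the orbifold of a truncated Coxeter simplex over $\Q(\sqrt2)$. Its diagram has level two in the sense of Maxwell \cite{Mx}. Such diagrams have been enumerated in the study of ball packings \cite{Mx,CL}, so our contribution is the K-theory class and not the polytope. In contrast to the examples of \cite{Ko}, the trace field is totally real. What distinguishes this lattice is the discriminant $2+\sqrt2$ of its quadratic form.

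We do not determine the span of the classes of \emph{all} hyperbolic manifolds. We also do not know whether geometric classes outside $A_d$ exist for $d\ge7$, or for closed manifolds with $d\ge5$.

In Section 2 we define the invariant and locate the field over which it is defined. For arithmetic manifolds this is close to the discussion in \cite{Go} and to the motivic constructions of Brown \cite{Br}. Theorems A, B and C are proved in Sections 3, 4 and 5.

\section{The invariant}

\subsection{Preparations}

We regard $\Qb$ and all number fields as subfields of $\C$. We write $\Gal=\mathrm{Gal}(\Qb/\Q)$ and $\Gal_F=\mathrm{Gal}(\Qb/F)$, and $c\in\Gal$ denotes complex conjugation. If $k$ is totally real and $\tau\in\Gal$, then $\tau^{-1}c\tau\in\Gal_k$ is a complex conjugation at the place $\tau|_k$.

\medskip\noindent
{\bf Classes in K-theory.} By the Milnor--Moore theorem, $H_*(GL(\Qb);\Q)$ with the block sum product is the free graded-commutative algebra on $\bigoplus_{j>0}K_j(\Qb)_\Q$. Let $pr$ be the projection onto the generators which kills all products. For a group $\Gamma$, a class $z\in H_d(\Gamma;\Q)$ and a representation $\rho:\Gamma\to GL_N(\Qb)$, put
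$$\gamma(z,\rho)=pr(\rho_*z).$$
This depends only on the isomorphism class of $\rho$, and
$$\sigma\gamma(z,\rho)=\gamma(z,\sigma\circ\rho)\qquad(\sigma\in\Gal).$$
We write $\gamma(M,\rho)$ when $z$ is the fundamental class of $M$. Passing to a finite cover multiplies this class by the degree, so we shall pass to finite covers freely.

For odd $d$, let $b_d\in H^d_c(GL_N(\C);\R)$ be the Borel class. It is additive under block sum and therefore vanishes on products. So the regulator $r=\langle b_d,\cdot\rangle:K_d(\Qb)_\Q\to\R$ satisfies
$$r(\gamma(z,\rho))=\langle\rho^*b_d,z\rangle .$$

\noindent
{\bf Borel's theorem} \cite{Bo,Bu}. For even $d>0$ one has $K_d(\Qb)_\Q=0$. For $d=2n-1\ge3$ and $\varepsilon=(-1)^{n-1}$, the map $x\mapsto(\sigma\mapsto r(\sigma x))$ is an isomorphism of $\Gal$-modules
\begin{equation}\label{borel}
K_d(\Qb)\otimes\R\ \cong\ \{\varphi:\Gal\to\R\text{ locally constant}:\ \varphi(c\sigma)=\varepsilon\varphi(\sigma)\}.
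\end{equation}
Moreover $K_d(F)_\Q$ is the space of $\Gal_F$-invariants in $K_d(\Qb)_\Q$. From now on $d=2n-1\ge3$.

\subsection{Borel classes of flat bundles}

Let $(E,\nabla)$ be a flat complex vector bundle with a Hermitian metric $h$, and put $\omega=h^{-1}\nabla h$. Up to a nonzero universal constant, $b_d(E)$ is represented by the form $\tr\omega^d$, see \cite[Section 1]{BL}.

Let $G$ be a connected semisimple Lie group with finite center, with Cartan involution $\theta$ and Cartan decomposition $\g=\kk\oplus\p$. Every finite-dimensional complex representation $\rho$ of $G$ has a Hermitian form invariant under $\kk\oplus i\p$. With this metric, $\rho^*b_d\in H^d_c(G;\R)$ corresponds under the van Est isomorphism to the invariant form on $G/K$ given on $\p$ by a fixed nonzero multiple of
$$\alpha_\rho(X_1,\dots,X_d)=\sum_{\pi\in S_d}\mathrm{sgn}(\pi)\,\tr\big(\rho(X_{\pi(1)})\cdots\rho(X_{\pi(d)})\big).$$

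\begin{lem}\label{rules}
a) For flat bundles $E,F$ one has $b_d(E\oplus F)=b_d(E)+b_d(F)$ and
$$b_d(E\otimes F)=\rk(F)\,b_d(E)+\rk(E)\,b_d(F).$$
With the induced metrics, these identities hold for the representing forms.

b) Over a closed oriented $d$-manifold $M$, the number $\langle b_d(E),[M]\rangle$ depends only on the semisimplification of $E$.

c) For a representation $\rho$ of $G$ one has $(\rho\circ\theta)^*b_d=-\rho^*b_d$, and $\overline\rho$ is isomorphic to the dual of $\rho\circ\theta$.
\end{lem}

\begin{proof}
a) The first identity is clear. For the tensor product, $\omega=\omega_E\otimes1+1\otimes\omega_F$. The two summands anticommute, so $\omega^2=\omega_E^2\otimes1+1\otimes\omega_F^2$. The trace of a positive even power of a matrix of $1$-forms is zero. Hence all mixed terms in $\tr(\omega\cdot(\omega^2)^{n-1})$ vanish.

b) Split off a flat subbundle smoothly, and multiply the off-diagonal part of $\nabla$ by $t\in[0,1]$. The resulting connections are flat, and they are isomorphic for $t\neq0$. The integral of $\tr\omega^d$ is continuous in $t$.

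c) The involution $\theta$ acts by $-1$ on $\p$, and $d$ is odd. For the invariant Hermitian form, $\rho(\theta g)$ is the inverse of the adjoint of $\rho(g)$.
\end{proof}

\noindent
{\bf Example: hyperbolic space.} Let $S^\pm$ be the half-spinor representations of $Spin(d,1)$. An orthonormal basis of $\p$ acts on $S^\pm$ by anticommuting matrices whose product is a nonzero scalar. Thus $\alpha_{S^\pm}\neq0$ on $\p$, and we recover Goncharov's formula
\begin{equation}\label{spin}
(S^\pm)^*b_d=\pm c_d\,v_d,\qquad c_d\neq0,
\end{equation}
where $v_d$ is the volume class.

\subsection{Geometric classes}

A \emph{model} of a locally symmetric space $M=\Gamma\backslash X$ consists of a number field $k\subset\R$ and a simply connected semisimple $k$-group $\G$ such that $X$ is the symmetric space of $\G(\R)$ and $\Gamma\subset\G(k)$. The \emph{geometric classes} of a closed $M$ are the $\gamma(M,\rho)$, where $\rho$ is an algebraic representation of $\G$ over $\Qb$.

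Now let $\G(\R)=Spin(d,1)$, and let $M$ be noncompact of finite volume. Classes for such manifolds are constructed in \cite{Go} and \cite[Section 4]{Ku}. We need to keep track of the field $k$, and so we give a direct definition, in the spirit of \cite{Em}.

After passing to a neat subgroup of finite index, the cusp groups $\Gamma_i$ are unipotent. The Zariski closure $\mathbf U_i$ of $\Gamma_i$ is a vector group over $k$. Its normalizer is a parabolic $k$-subgroup, namely the stabilizer of the cusp point $p_i$. This subgroup contains a one-dimensional $k$-split torus, which acts on $\mathbf U_i$ by nontrivial dilations. Choose a $k$-point $t_i$ of such a torus which acts as multiplication by an integer $m>1$, and put
$$D_i=\mathbf U_i(k)\rtimes\langle t_i\rangle .$$
The element $t_i$ acts by $m^j$ on $H_j(\mathbf U_i(k);\Q)=\Lambda^j_\Q\mathbf U_i(k)$. By the Wang sequence, $H_j(D_i;\Q)=0$ for $j\geq2$.

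Represent the relative fundamental class of $M$ by a chain $z$ in the bar complex of $\Gamma$, with $\partial z=\sum z_i$ and $z_i$ a cycle in $\Gamma_i$. Choose rational chains $y_i$ in $D_i$ with $\partial y_i=z_i$, and define
$$[M]=\Big[z-\sum y_i\Big]\in H_d(\G(k);\Q).$$

\begin{lem}\label{cusped}
The class $[M]$ does not depend on the choices, and $\langle v_d,[M]\rangle=\vol(M)$.
\end{lem}

\begin{proof}
For fixed $t_i$, it is the image of the relative fundamental class under the isomorphism
$$H_d(\G(k),\{D_i\};\Q)\cong H_d(\G(k);\Q).$$
The split tori in question are conjugate under $\mathbf U_i(k)$. Hence two choices of $D_i$ lie in a common group $\mathbf U_i(k)\rtimes T$, with $T$ abelian of rank at most two. This group has the rational homology of $T$, which vanishes in degree $d$. So the two fillings of $z_i$ are homologous.

The signed volume of geodesic simplices is an invariant cocycle on $\HH^d\cup\partial\HH^d$. As $D_i$ fixes $p_i$, we can form the cone over $y_i$ with vertex $p_i$. The cocycle vanishes on its boundary, so $y_i$ has the same volume as the cone over $z_i$, oriented to have boundary $z_i$. Therefore $\langle v_d,[M]\rangle$ is the volume of the cycle obtained from $z$ by coning off its boundary at the cusps. This is an ideal fundamental cycle of $M$. Its volume is $\vol(M)$ by Stokes' theorem, as in \cite[Section 4.5]{Ku}.
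\end{proof}

We use this $[M]$ to define the geometric classes of $M$. They do not change when $k$ is enlarged. Since $\Gamma$ is Zariski dense, two models become isomorphic over the compositum of their fields, so the geometric classes do not depend on the model. By (\ref{spin}), every hyperbolic manifold, closed or cusped, satisfies
\begin{equation}\label{volume}
r(\gamma(M,S^\pm))=\pm c_d\vol(M)\neq0 .
\end{equation}

\subsection{The field of definition}

In this subsection $k$ is totally real, $n\geq3$, and $\G(\R)$ is either $Spin(2n-1,1)$ or, with $n=3$, the group $SL_3(\R)$. The group $\Gal_k$ acts on the Dynkin diagram of $\G$, and it permutes the isomorphism classes of algebraic representations through this action. Let $E/k$ be the extension cut out by the kernel. For the spin group of a quadratic form $f$ in $2n$ variables,
$$E=k\big(\sqrt{(-1)^n\det f}\big).$$

Let $w$ be the diagram automorphism which sends a representation to its dual. It is trivial for even $n$. For odd $n$ it is the only nontrivial automorphism of the diagram. For $\tau\in\Gal$, let $G_\tau$ be the group of real points of $\G$ at the place $\tau|_k$, and let $\theta_\tau$ be its Cartan involution. By Lemma \ref{rules}c),
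\begin{equation}\label{theta}
\theta_\tau\ \text{ acts on the diagram as }\ (\tau^{-1}c\tau)\circ w .
\end{equation}

\begin{pro}\label{field}
Every geometric class of $M$ lies in $K_d(E)_\Q$. If $[E:k]=2$, then the nontrivial automorphism of $E/k$ acts on it by $-1$.
\end{pro}

\begin{proof}
For $\sigma\in\Gal_k$, the representation $\sigma\circ\rho$ of $\G(k)$ is isomorphic to the twist of $\rho$ by the diagram automorphism of $\sigma$. This proves the first claim.

Suppose that $[E:k]=2$. Let $\iota$ be the nontrivial diagram automorphism coming from $\Gal_k$, and put $\rho'=\rho\oplus\rho^\iota$. We have to show that $\gamma(M,\rho')=0$. For any $\tau\in\Gal$, the representation $\tau\circ\rho'$ of $\G(k)$ extends continuously to $G_\tau$. By (\ref{theta}), $\theta_\tau$ acts on the diagram as $1$ or as $\iota$. Hence it preserves the isomorphism class of this representation, whose Borel class is therefore zero by Lemma \ref{rules}c). Thus $r(\tau\gamma(M,\rho'))=0$ for all $\tau$, and (\ref{borel}) gives the claim.
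\end{proof}

\section{The case of higher rank}

\subsection{A degree criterion}

The following proposition rests on Cartan's description of the cohomology of compact Lie groups \cite{Ca}. We allow $G$ to have compact factors.

\begin{pro}\label{degree}
Let $G$ be a connected semisimple Lie group with finite center, whose symmetric space $X=G/K$ has dimension $d=2n-1$. If $\rho^*b_d\neq0$ for some representation $\rho$ of $G$, then $X$ is $\HH^d$ or $SL_3(\R)/SO_3$.
\end{pro}

\begin{proof}
An irreducible representation of $\g\otimes\C$ is a tensor product of representations of its simple ideals. By Lemma \ref{rules}a), there is a representation $\rho_0$ of one simple ideal $\g_0$ such that $\alpha_{\rho_0}$ is nonzero on $\Lambda^d\p$. Since $\dim\p=d$, the projection $\p\to\g_0$ is injective. Thus $X$ is irreducible.

Up to a nonzero constant, the form $\alpha_{\rho_0}$ on $\g_0$ is the image of the invariant polynomial $\tr\rho_0(Y)^n$ under Cartan's map from invariant polynomials to invariant forms. This map kills all products of invariant polynomials of positive degree \cite{Ca}. The invariant polynomials of $\g_0$ are generated in degrees at most $h$, the Coxeter number. Hence $n\le h$, that is
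$$d\le 2h-1 .$$
As $d$ is odd, the rank of $K$ is smaller than that of $G$. The irreducible symmetric spaces with this property are the two of type $E_6$ in dimensions $26$ and $42$, which do not concern us, and those in the following table.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Group & $d$ & $h$ & $d\le2h-1$ holds for\\
\hline\hline
$SL_m(\R)$, $m\ge3$ & $\frac12(m-1)(m+2)$ & $m$ & $m=3$\\
$SU^*(2m)$, $m\ge2$ & $(m-1)(2m+1)$ & $2m$ & $m=2$\\
$SO(p,q)$, $p\ge q$ odd, $p\ge3$ & $pq$ & $p+q-2$ & $q=1$\\
complex simple of rank $l$ & $l(h+1)$ & $h$ & $l=1$\\
\hline
\end{tabular}
\end{center}
The last column gives $SL_3(\R)/SO_3$, $\HH^5$, $\HH^p$ and $\HH^3$.
\end{proof}

\noindent
{\bf Remark.} Both exceptions occur, by (\ref{spin}) and by the computation for $SL_3(\R)$ in \cite[Section 3.4]{Ku}. The longer list in \cite{Ku} is derived from the trace criterion of \cite[Section 3.1]{Ku}, whose proof treats Cartan's map as injective. The discrepancy is already visible for $SL_4(\R)/SO_4$, which has dimension $9$. Its standard representation is on that list, but $b_9$ vanishes on $GL_4(\C)$.

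\subsection{Arbitrary flat bundles}

We use Margulis' arithmeticity and superrigidity theorems in the following form \cite[Chapters VIII and IX]{Ma}. An irreducible lattice in a semisimple group of real rank at least two, without compact factors, is virtually an arithmetic subgroup of a simply connected semisimple group $\G$ over a number field $k$. The Lie group $\G(k\otimes\R)$ has the same symmetric space. Every finite-dimensional complex representation of the lattice agrees, on a subgroup of finite index, with a representation of $\G(k\otimes\R)$.

\begin{thm}\label{vanishing}
Let $M=\Gamma\backslash X$ be a closed oriented locally symmetric space of noncompact type. If $\gamma(M,\rho)\neq0$ for some $\rho:\Gamma\to GL_N(\Qb)$, then $X$ is an odd-dimensional real hyperbolic space or $SL_3(\R)/SO_3$.
\end{thm}

\begin{proof}
By Borel's theorem $d=\dim M$ is odd, and some Galois conjugate of $\rho$ is a complex representation $\rho'$ with $\langle\rho'^*b_d,[M]\rangle\neq0$. Pass to a finite cover for which $\Gamma$ is a product of irreducible lattices. By Lemma \ref{rules} we may then assume that $\rho'$ is irreducible.

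If $M=M_1\times M_2$ is a nontrivial product, then $\rho'$ is an exterior tensor product. By Lemma \ref{rules}a), its Borel class is a sum of classes of degree $d$ pulled back from $M_1$ and $M_2$. These vanish for reasons of dimension. So $\Gamma$ is irreducible.

If $X$ has rank one, it is real hyperbolic because $d$ is odd. Otherwise $\rho'$ virtually extends to $\G(k\otimes\R)$, and Proposition \ref{degree} applies.
\end{proof}

This proves Theorem A.

\section{The arithmetic case}

Throughout this section $d=2n-1\geq5$.

\subsection{Special pairs}

\begin{df}\label{special}
A \emph{special pair} $(k,U)$ consists of a totally real number field $k$ and a representation $U$ of $\Gal_k$ over $\Q$, taken up to isomorphism, such that:

i) $U$ is a character with values $\pm1$, or $d=7$ and $U$ is the two-dimensional irreducible representation of a quotient $S_3$ of $\Gal_k$;

ii) the $\varepsilon$-eigenspace of $c$ on $U$ is a line;

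iii) the complex conjugations at all other places of $k$ act on $U$ as $-\varepsilon$.

We denote by $L(k,U)$ the $U$-isotypic part of the $\Gal_k$-module $K_d(\Qb)_\Q$, and by $W(k,U)$ the representation of $\Gal$ induced from $U$.
\end{df}

\begin{lem}\label{irreducible}
a) The representation $W=W(k,U)$ is absolutely irreducible, and its isomorphism class determines $(k,U)$.

b) The space $L(k,U)$ is isomorphic to $U$. It generates a $\Gal$-submodule of $K_d(\Qb)_\Q$ isomorphic to $W$.
\end{lem}

\begin{proof}
a) We have $W=\bigoplus_vU_v$, where $v$ runs over the places of $k$ and $U_1=U$. Since $k$ is totally real, every conjugate of $c$ preserves each summand. By ii) and iii), the operator $c+\varepsilon$ has rank one on $W$. Its image lies in $U_1$, and it kills the other summands.

The images of the $\Gal_k$-conjugates of this operator span $U_1$, and their kernels in $U_1$ intersect in zero. Hence the images of all its $\Gal$-conjugates span $W$, and their kernels intersect in zero. A nonzero invariant subspace of $W\otimes\C$ therefore contains one of these images. Being invariant it contains all of them, and so it equals $W\otimes\C$.

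The subspace $U_1$ can be recovered from $W$. It is spanned by the image of $c+\varepsilon$ and the images of $c'+\varepsilon$, where $c'$ runs over the conjugates of $c$ which do not commute with $c$ on $W$. The stabilizer of $U_1$ is $\Gal_k$, and it acts by $U$.

b) By (\ref{borel}) and Frobenius reciprocity, the multiplicity of $U$ in $K_d(\Qb)_\Q$ equals the dimension of the $\varepsilon$-eigenspace of $c$ on $W$, which is one. The induced map $W\to K_d(\Qb)_\Q$ is nonzero, and it is injective by a).
\end{proof}

\subsection{Conclusion}

Recall that $A_d$ is the span of the geometric classes of the arithmetic locally symmetric spaces of dimension $d$ which are closed or real hyperbolic.

\begin{thm}\label{arithmetic}
One has $A_d=\bigoplus L(k,U)$, where the sum is over all special pairs.
\end{thm}

\begin{proof}
The sum is direct by Lemma \ref{irreducible}.

{\bf Step 1: every class lies in the sum.} By Theorem \ref{vanishing} we may assume that $X$ is $\HH^d$ or $SL_3(\R)/SO_3$. A finite cover of $M$ then has a model $(k,\G)$ with $k$ totally real and $\G$ compact at all places but the given one.

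At the compact places the Cartan involution is trivial. At the given place it has determinant $(-1)^d=-1$ on $\g$, so it is an outer automorphism. We now read off from (\ref{theta}) how the complex conjugations act on the Dynkin diagram. For odd $n$, $c$ acts trivially and those at the other places act nontrivially. For even $n$, $c$ acts nontrivially and the others act trivially.

If $[E:k]\le2$, this says that the character $\chi$ of $E/k$ is special. By Proposition \ref{field}, all geometric classes of $M$ lie in $L(k,\chi)$.

Otherwise the diagram is $D_4$, so $d=7$. As $c$ acts nontrivially, $\mathrm{Gal}(E/k)=S_3$. Its sign character and its two-dimensional representation $U$ both give special pairs. Since $K_7(k)_\Q=0$ by (\ref{borel}), we have
$$K_7(E)_\Q=L(k,\mathrm{sgn})\oplus L(k,U).$$
Again Proposition \ref{field} gives the claim.

{\bf Step 2: every summand occurs.} Let $(k,\chi)$ be special, and let $\chi$ be the character of $k(\sqrt\delta)/k$. The form
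$$f=x_1^2+\dots+x_d^2+(-1)^n\delta\,x_0^2$$
has signature $(d,1)$ at the given place and is positive definite at the others. A neat arithmetic subgroup of its spin group defines a hyperbolic manifold $M$ of finite volume with $E=k(\sqrt\delta)$. By Step 1 and (\ref{volume}), the class $\gamma(M,S^+)$ spans $L(k,\chi)$.

Now let $(k,U)$ be special with $\dim U=2$. Take the simply connected quasi-split $k$-group of type $D_4$ attached to the given surjection $\Gal_k\to S_3$. It is $Spin(5,3)$ at the given place and is split at the others. Inner forms can be prescribed independently at the real places \cite{BH}. So there is an inner form $\G$ which is $Spin(7,1)$ at the given place and compact at the others. Let $M$ be an associated arithmetic manifold. The representations $S^+$ and $S^-$ belong to two different outer nodes of the diagram, so the nonzero classes $\gamma(M,S^\pm)$ are fixed by two different transpositions. Hence they have no component in $L(k,\mathrm{sgn})$, and they span $L(k,U)$.
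\end{proof}

This proves Theorem B. Let $B_d$ be the span of all Galois conjugates of elements of $A_d$. By Lemma \ref{irreducible}, $B_d\cong\bigoplus W(k,U)$.

\begin{cor}\label{abelian}
Let $F$ be an abelian extension of $\Q$. Then $B_d\cap K_d(F)_\Q$ is the sum of the lines $L(\Q,\chi)$, where $\chi$ runs over the characters of $\mathrm{Gal}(F/\Q)$ with $\chi^2=1$ and $\chi(c)=\varepsilon$.
\end{cor}

\begin{proof}
The intersection is the sum of those $W(k,U)$ which factor through $\mathrm{Gal}(F/\Q)$. They are absolutely irreducible, hence of dimension one. This forces $k=\Q$ and $\dim U=1$.
\end{proof}

\begin{cor}\label{allbundles}
If $M$ is a closed oriented locally symmetric $d$-manifold of noncompact type which is not real hyperbolic, then $\gamma(M,\rho)\in B_d$ for every $\rho:\pi_1M\to GL_N(\Qb)$.
\end{cor}

\begin{proof}
By Theorem \ref{vanishing} we may assume that $X=SL_3(\R)/SO_3$. By Margulis' theorems $M$ is arithmetic, and $\rho$ is virtually a direct sum of tensor products of Galois conjugates of algebraic representations. By Lemma \ref{rules}a) and (\ref{borel}), $\gamma(M,\rho)$ is a rational combination of Galois conjugates of geometric classes.
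\end{proof}

A hyperbolic lattice is \emph{pseudo-arithmetic} \cite{EM} if its ambient group is obtained from the $k$-group of an arithmetic hyperbolic lattice by extension of scalars to a totally real multiquadratic extension $k'/k$. The next corollary is the K-theoretic form of the theorem of Emery and Mila.

\begin{cor}\label{pseudo}
The geometric classes of a pseudo-arithmetic hyperbolic $d$-manifold lie in $A_d$, provided that the $k$-group is not of triality type.
\end{cor}

\begin{proof}
Let $\chi$ be the special character of the $k$-group and let $E/k$ be its field. A finite cover of the manifold has a model over $k'$. By Proposition \ref{field}, its geometric classes lie in $K_d(Ek')_\Q$, and $\Gal_{k'}$ acts on them through $\chi$. Decompose them under the elementary abelian $2$-group $\mathrm{Gal}(Ek'/k)$. The characters which occur have the form $\chi\psi$, with $\psi$ a character of $\mathrm{Gal}(k'/k)$. Such a $\psi$ is trivial on all complex conjugations, so $(k,\chi\psi)$ is special.
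\end{proof}

\section{A class beyond the arithmetic ones}

\subsection{The polytope}

Put $s=\sqrt2$ and $k=\Q(s)$. Consider the Coxeter diagram formed by a pentagon with nodes $1,2,3,4,5$ and a further node $0$ joined to the node $2$. The edges $\{1,5\}$ and $\{0,2\}$ have label $4$, and the other edges have label $3$. Let $V=k^6$ have basis $e_0,\dots,e_5$, with the bilinear form given by the doubled Gram matrix
$$A=\begin{pmatrix}
2&0&-s&0&0&0\\
0&2&-1&0&0&-s\\
-s&-1&2&-1&0&0\\
0&0&-1&2&-1&0\\
0&0&0&-1&2&-1\\
0&-s&0&0&-1&2
\end{pmatrix}.$$
Rows and columns are numbered from $0$ to $5$. Put $\Delta=8+4s$ and
$$B=\begin{pmatrix}
-2-2s&2+4s&2s&2+2s&4+2s&6+2s\\
2+4s&2&8+2s&6+2s&4+2s&2+2s\\
2s&8+2s&4&4+2s&4+4s&4+6s\\
2+2s&6+2s&4+2s&-2&2s&2+4s\\
4+2s&4+2s&4+4s&2s&-4&2s\\
6+2s&2+2s&4+6s&2+4s&2s&-2
\end{pmatrix}.$$
Multiplying out gives $AB=-\Delta\cdot\mathrm{Id}$.

Deleting the node $2$ leaves the finite diagram $A_1\sqcup B_4$, whose matrix is positive definite of determinant $4=B_{22}$. It follows that
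\begin{equation}\label{det}
\det A=-\Delta=-4(2+\sqrt2),
\end{equation}
and that $V\otimes_k\R$ has signature $(5,1)$.

Let $u_0,\dots,u_5\in V$ be the columns of $B$. Then
$$\langle u_i,e_j\rangle=-\Delta\,\delta_{ij},\qquad\langle u_i,u_j\rangle=-\Delta\,B_{ij}.$$
So $u_1$ and $u_2$ are timelike, while $u_i$ is spacelike for $i\in I=\{0,3,4,5\}$. Define the polyhedral cone
$$C=\{x\in V\otimes_k\R:\ \langle x,e_j\rangle\le0\text{ for all }j,\ \ \langle x,u_i\rangle\le0\text{ for }i\in I\}.$$
Geometrically, we truncate the four hyperideal vertices of a simplex by their polar hyperplanes.

\begin{lem}\label{polytope}
The cone $C$ defines a Coxeter polytope $P\subset\HH^5$ of finite volume.
\end{lem}

\begin{proof}
The first six inequalities say that $x=\sum x_iu_i$ with all $x_i\geq0$. The rows $1$ and $2$ of $B$ are positive, so such an $x$ satisfies $\langle x,u_1\rangle\le0$ and $\langle x,u_2\rangle\le0$. Therefore every $x\in C$ satisfies
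$$\langle x,x\rangle=\sum_ix_i\langle x,u_i\rangle\le0 ,$$
and $C$ lies in the half of the closed light cone which contains $u_1$. For small $t>0$, the vector $u_1+t\sum_iu_i$ is an interior point of $C$. Hence $P$ is the convex hull of finitely many points of $\HH^5\cup\partial\HH^5$, and its volume is positive and finite.

It remains to check the angles. The ten normal vectors have pairwise nonpositive products. The hyperplanes $e_i^\perp$ and $e_j^\perp$ meet at an angle $\pi/2$, $\pi/3$ or $\pi/4$, and $u_i^\perp$ is orthogonal to $e_j^\perp$ for $j\neq i$. For distinct $i,j\in I$ one reads off from $B$ that
$$\Delta\geq2|B_{ii}|,\qquad B_{ij}^2\geq B_{ii}B_{jj}.$$
These inequalities say that $u_i^\perp$ meets neither $e_i^\perp$ nor $u_j^\perp$ in $\HH^5$.
\end{proof}

The polytope is not compact, since the null vector of the affine subdiagram $\{0,1,2,3\}$ lies in $C$.

The reflections in the facets of $P$ generate a discrete group with fundamental domain $P$ \cite{Vi}. All normal vectors lie in $V$, so this lattice is contained in $O(V)(k)$. It is finitely generated, and hence the determinant and the spinor norm have finite image on it. Take the preimage in $Spin(V)(k)$ of their common kernel, and let $\Gamma$ be a neat subgroup of finite index in this preimage. Then
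$$M=\Gamma\backslash\HH^5$$
is an oriented hyperbolic manifold of finite volume with model $(k,Spin(V))$.

\subsection{Its class in K-theory}

By (\ref{det}), the field of Section 2.4 is
$$E=\Q\Big(\sqrt{2+\sqrt2}\Big)=\Q(\zeta+\zeta^{-1}),\qquad\zeta=e^{\pi i/8}.$$
It is cyclic of degree four over $\Q$. Its Galois group is generated by the restriction $\tau$ of $\zeta\mapsto\zeta^3$, and $\tau^2$ is the nontrivial automorphism of $E/k$. By Borel's theorem, $K_5(E)_\Q$ and $K_5(\Q(\zeta))_\Q$ both have dimension four, so they are equal, and $K_5(k)_\Q$ has dimension two. Thus
\begin{equation}\label{decomposition}
K_5(\Q(\zeta))_\Q=L(\Q,1)\oplus L(\Q,\chi_8)\oplus K^-,
\end{equation}
where $\chi_8$ is the character of $k/\Q$ and $K^-$ is the plane on which $\tau^2$ acts by $-1$.

\begin{thm}\label{main}
The classes $\gamma(M)=\gamma(M,S^+)$ and $\tau\gamma(M)$ form a basis of $K^-$, and $K^-\cap B_5=0$. The manifold $M$ is not pseudo-arithmetic.
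\end{thm}

\begin{proof}
By Proposition \ref{field} we have $\gamma(M)\in K^-$, and by (\ref{volume}) it is nonzero. Since $\tau^2=-1$ on $K^-$, the operator $\tau$ has no rational eigenvector there. Hence $\gamma(M)$ and $\tau\gamma(M)$ are linearly independent. By Corollary \ref{abelian}, $B_5$ meets (\ref{decomposition}) in the sum of its first two terms. The last claim follows from Corollary \ref{pseudo}.
\end{proof}

By Theorem \ref{arithmetic}, each of the two lines in (\ref{decomposition}) is spanned by the class of an arithmetic hyperbolic manifold. So we have proved parts a) and b) of Theorem C. In view of Corollary \ref{allbundles}, the class $\gamma(M)$ remains out of reach if one also allows arbitrary flat bundles over all closed locally symmetric spaces of noncompact type which are not real hyperbolic.

\subsection{Its volume}

We use Beilinson's cyclotomic elements \cite{Be,Nk}, together with the comparison of his regulator with Borel's \cite{Bu}. For each root of unity $\eta\neq1$ there is an element $\xi(\eta)\in K_5(\Q(\eta))_\Q$ with
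$$r(\sigma\xi(\eta))=c'\,\mathrm{Re}\,\mathrm{Li}_3(\sigma\eta)\qquad\text{for all }\sigma\in\Gal,$$
where $c'\neq0$ is a universal constant. By (\ref{borel}), $\sigma\xi(\eta)=\xi(\sigma\eta)$.

\begin{cor}\label{volumeformula}
The volume of $M$ lies in $\Q C_1+\Q C_3$, where
$$C_j=\sum_{m\ge1\ \mathrm{odd}}\frac{\cos(jm\pi/8)}{m^3}.$$
\end{cor}

\begin{proof}
We first compare the constants $c_5$ and $c'$. Let $M_0$ be an arithmetic manifold for the form $x_1^2+\dots+x_5^2-x_0^2$. Its half-spinor class lies in the line $K_5(\Q)_\Q$, which is spanned by $\xi(-1)$. Both $\vol(M_0)$ and $\mathrm{Li}_3(-1)$ are nonzero rational multiples of $\sum_{m\ge1}m^{-3}$, the former by \cite{RT}. By (\ref{volume}), $c_5/c'$ is rational.

Now put $y_j=\xi(\zeta^j)-\xi(-\zeta^j)$ for $j=1,3$. As $\zeta^9=-\zeta$, these elements lie in $K^-$. Moreover $y_3=\tau y_1$ and $r(y_j)=2c'C_j$. The first term of $C_1$ exceeds the sum of the absolute values of the others, so $y_1\neq0$. Hence $y_1,y_3$ is a basis of $K^-$. Write $\gamma(M)$ in this basis and apply (\ref{volume}).
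\end{proof}

This completes the proof of Theorem C.

\medskip\noindent
{\bf Remark.} The class $\gamma(M)$ and all elements of $A_5$ are fixed by complex conjugation. Ramakrishnan's conjecture \cite{Ra} predicts that $r$ is injective on such classes. If this is true, then $\vol(M)$ is not a rational combination of volumes of arithmetic hyperbolic $5$-manifolds. Theorem \ref{main} proves the corresponding statement for the K-theory classes unconditionally.

\end{document}
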